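# Directed Steiner networks in minor-closed classes: linearly many paths suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in an acyclic digraph excluding a fixed minor, all reachabilities among any $q$ vertices are realised by a union of $O(q)$ directed paths. In Euler genus $g$, at most $5q+4g$ paths suffice. It follows that Directed Steiner Network with $q$ terminals is solvable in time $f(q)\,n^{O(q)}$ on every proper minor-closed class, which answers a question of Eiben, Knop, Panolan and Suchý. In genus $g$ the exponent drops from $2^{O(g)}q$ to $O(q+g)$, and the underlying treewidth bound is tight for all $g\le q^2$. We also obtain reachability-preserving minors of the optimal size $O(q^2)$ in every proper minor-closed class. This is new even for planar digraphs.

## 1. Introduction

An instance of Directed Steiner Network (DSN) consists of an $n$-vertex digraph $G$ with positive arc weights, a set $T$ of $q$ terminals, and a set $R\subseteq T\times T$ of demands. A *solution* is a subgraph containing an $s$–$t$ path for every $(s,t)\in R$. We seek a solution of minimum weight. A solution is *minimal* if no arc can be deleted from it.

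Let $\tau\le q$ be the vertex cover number of the demand graph. Treewidth, genus and excluded minors refer to the underlying undirected graph, and genus means Euler genus.

### Previous results

- Feldman and Ruhl [FR] solve DSN in time $n^{O(|R|)}$, which is $n^{O(q^2)}$. Eiben, Knop, Panolan and Suchý [EKPS] gave a reduction indicating that a nearly quadratic exponent is necessary in general.
- In genus $g$, [EKPS] obtain time $f(R)\,n^{O(c_gq)}$ with $c_g=20^{16g+12}g$. For graphs excluding a fixed minor they sketch the exponent $O(q^{3/2})$ and ask whether $O(q)$ is possible.
- Chitnis, Feldmann, Hajiaghayi and Marx [CFHM] obtain the exponent $O(\sqrt q)$ on minor-free graphs when the terminals must be strongly connected. Galby, Kisfaludi-Bak, Marx and Sharma [GKMS] classify demand patterns on planar graphs.
- A *reachability-preserving minor* is a minor of $G$ that keeps the terminals distinct and has the same reachability relation on them. Goranci, Henzinger and Peng [GHP] construct such minors of size $O(q^3)$ in general. Using Thorup's separators [Th], they obtain $O(q^2\log q)$ for planar digraphs. They prove a planar lower bound of $\Omega(q^2)$.

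### New results

For an acyclic digraph $G$, let $\pi(G,T)$ be the least number of directed paths in $G$ whose union has the same reachability relation on $T$ as $G$.

**Theorem 1.** Let $G$ be acyclic and $|T|=q$.

- (a) If $G$ has genus at most $g$, then $\pi(G,T)\le 5q+4g$.
- (b) If $G$ is $K_h$-minor-free, then $\pi(G,T)\le h^{O(1)}q$.

The remaining theorems do not assume acyclicity.

**Theorem 2.**

- (a) Every minimal solution of genus at most $g$ has treewidth $O(q+g)$. On digraphs of genus at most $g$, DSN is solvable in time $2^{(q+g)^{O(1)}}n^{O(q+g)}$.
- (b) Every $K_h$-minor-free minimal solution has treewidth $O_h(\sqrt{\tau q})$, and hence $O_h(q)$. On $K_h$-minor-free digraphs, DSN is solvable in time $2^{O_h(q^2\log q)}n^{O_h(\sqrt{\tau q})}$.

Part (b) answers the question of [EKPS]. It also extends the exponent $O(\sqrt q)$ of [CFHM], since strong connectivity can be demanded with $\tau=1$. For connecting every vertex of a set $S$ to every vertex of a set $S'$, it gives the exponent $O_h(\sqrt{|S||S'|})$.

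**Theorem 3.** Every $K_h$-minor-free digraph with $q$ terminals has a reachability-preserving minor with $O_h(q^2)$ vertices and arcs. In genus $g$ the bound is $O(q(q+g))$.

The first bound matches the planar lower bound of [GHP].

The earlier running-time lower bounds assumed the Exponential Time Hypothesis, whose refutation has recently been announced (see [MIT]). We use instead the Satisfiability Hypothesis (SH) of Stearns and Hunt, in the form given in [MIT]: for no $\varepsilon>0$ can 3-SAT instances of size $s$ be solved in time $2^{O(s^{1-\varepsilon})}$.

**Theorem 4.**

- (a) For $q\ge2$ and $g\ge0$, the largest treewidth of a minimal solution with at most $q$ terminals and genus at most $g$ is $\Theta(\min\{q+g,\,q^2\})$.
- (b) Assuming SH, for no $\varepsilon>0$ is DSN solvable in time $2^{(q+g)^{O(1)}}n^{O(q^{2-\varepsilon}+g^{1-\varepsilon})}$.

Together with the grid theorem, these results determine the worst-case treewidth of minimal solutions in every minor-closed class:

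| The class | Treewidth |
|---|---|
| excludes a planar graph | $O(1)$ |
| contains all planar graphs, but not all graphs | $\Theta(q)$ |
| contains all graphs | $\Theta(q^2)$ |

In the middle case, the planar reduction of [CFHM] shows that the exponent $O(q)$ is optimal unless $k$-Clique is solvable in time $f(k)n^{o(k)}$. We do not claim that $\sqrt{\tau q}$ is optimal for intermediate values of $\tau$.

### Method

The proof in [EKPS] bounds a diameter. We instead cover the solution by leftmost and rightmost paths, and count these paths with a discrete Poincaré–Hopf formula (compare [Gl]). Such paths are classical in planar reachability [Ka], and a related compression of surface-embedded acyclic digraphs with few sources appears in [SV].

For excluded minors, we show that the vortices of a minimal solution contribute only $O_h(q)$ to its genus. This suffices because Theorem 1(a) is additive in $q$ and $g$.

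## 2. Preliminaries

Paths in digraphs are directed unless stated otherwise. In an acyclic digraph every directed walk is a path. Genus is additive over components, and adding an edge or identifying two vertices raises it by at most two [MT].

An arc is *essential* for $(s,t)$ if there is an $s$–$t$ path and all such paths use the arc. A *network* is a digraph with terminals in which every arc is essential for some pair of terminals. Minimal solutions are networks. Every non-isolated source or sink of a network is a terminal.

Greedily deleting arcs turns any $(G,T)$ into a network with the same reachability on $T$. So to bound $\pi(G,T)$, it suffices to cover the arcs of that network by few paths.

In an acyclic network, a *junction* is a terminal or a vertex of degree at least three. A *thread* is a path with at least one arc whose ends, and no other vertices, are junctions. The threads partition the arcs.

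The *closure* of a nonempty set $M_0$ of nodes of a tree is obtained by adding the nodes that have degree at least three in the smallest subtree containing $M_0$. The closure $M$ satisfies $|M|\le2|M_0|$, and every component of the tree minus $M$ has at most two neighbours in $M$.

## 3. Surfaces: proof of Theorem 1(a)

Let $H$ be an acyclic network of genus $g$. By additivity we may assume that $H$ is connected and has an arc. Fix a cellular embedding with $V$ vertices, $E$ arcs and $F$ faces, where $V-E+F=2-g$. The surface need not be orientable.

**Corners.** Every arc has two *sides*, and the facial walks traverse each side once. Two consecutive sides of a facial walk meet in a *corner* at a vertex. It is a *source corner* if both arcs leave the vertex, a *sink corner* if both enter it, and a *flow corner* otherwise.

Let $a(v)$ be the number of flow corners at $v$. This number is even, and it is zero exactly at sources and sinks. Let $q_0\le q$ be the number of sources and sinks.

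Let $b(f)$ be the number of source and sink corners of a face $f$. They cut its facial walk into $b(f)$ directed paths, called *runs*, each leading from a source corner to a sink corner. The number $b(f)$ is even, and it is positive because $H$ is acyclic.

A *saddle* is a vertex with $a(v)\ge4$ or a face with $b(f)\ge4$. There are $2E$ corners, so
$$\sum_v(a(v)-2)+\sum_f(b(f)-2)=2E-2V-2F=2g-4 .$$
The negative terms sum to $-2q_0$. Since $x\le2(x-2)$ for $x\ge4$, we get
$$\sum_{v\text{ saddle}}a(v)+\sum_{f\text{ saddle}}b(f)\le4(q_0+g).\tag{1}$$

**Rays.** Let $\sigma$ be a side of an arc whose head $v$ is not a sink. Rotate around $v$ away from this arc, beginning with the corner of $\sigma$, until the first flow corner is reached. The outgoing side of that corner is the *successor* of $\sigma$.

The *ray* from $\sigma$ consists of $\sigma$ and its iterated successors. Its arcs form a path ending at a sink. A ray that contains a side of a run also contains the rest of that run.

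Choose the following paths:

1. for every flow corner at a terminal or a saddle vertex, the ray from its incoming side;
2. for every run of a saddle face, the ray from its first side;
3. for every sink, one arc entering it.

By (1), their number is at most $2(q-q_0)+4(q_0+g)+q_0\le5q+4g$.

**Claim.** If a sink corner is formed by two distinct arcs, then both of its sides lie on chosen rays.

*Proof.* We use induction on the vertex of the corner, in topological order. Let the corner belong to the face $f$. Let $\sigma$ be one of its sides, let $e$ be the arc of $\sigma$, and let $W$ be the run ending with $\sigma$. If $f$ is a saddle, rule 2 covers $\sigma$.

Otherwise $f$ has exactly one other run $W'$. It has the same ends as $W$. Its last arc differs from $e$, so it avoids $e$.

Suppose that every internal vertex of $W$ is a non-terminal of in-degree one. Then every path between terminals that uses $e$ contains all of $W$, and can be rerouted along $W'$. This is impossible, since $e$ is essential. Hence $W$ has an internal vertex $u$ that is a terminal or has in-degree at least two.

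Let $\gamma$ be the flow corner of $W$ at $u$. It suffices to show that the outgoing side of $\gamma$ lies on a chosen ray. If $u$ is a terminal or a saddle, this follows from rule 1.

Otherwise $a(u)=2$, so the arcs entering $u$ are consecutive around $u$, and there are at least two of them. Let $e_1$ be the incoming arc of $\gamma$. The other corner of $e_1$ at $u$ is then a sink corner, formed with an arc $e_2\ne e_1$. By induction, the side of $e_2$ at this corner lies on a chosen ray. Its successor is the outgoing side of $\gamma$. ∎

Call a vertex a *stop* if it is a sink or has in-degree at least two. Every arc $e$ entering a stop $v$ lies on a chosen path:

- If $v$ has in-degree one, rule 3 applies.
- If $e$ forms a sink corner with another arc, the Claim applies.
- Otherwise both corners of $e$ at $v$ are flow corners, and some other arc enters $v$. Then $v$ is a saddle, and rule 1 applies.

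Finally, extend every chosen path backwards to a source. Given any arc $e$, follow a path starting with $e$ until it first enters a stop, say by the arc $e'$. The intermediate vertices have in-degree one, so the extended path through $e'$ contains $e$. Thus the extended paths cover $H$. ∎

## 4. Vortices

Let $k\ge1$. A graph is *$k$-nearly embedded* if it is an edge-disjoint union $G_0\cup G_1\cup\dots\cup G_\ell$, with $\ell\le k$, such that the following hold.

- $G_0$ is drawn in a closed surface of genus at most $k$.
- The *vortices* $G_1,\dots,G_\ell$ are pairwise vertex-disjoint.
- There are disjoint closed discs $D_1,\dots,D_\ell$. The disc $D_i$ meets the drawing exactly in the vertices of $V(G_0)\cap V(G_i)$, and these lie on its boundary.
- These vertices can be listed in cyclic order as $u_1,\dots,u_L$ so that $G_i$ has a path decomposition $(B_1,\dots,B_L)$ with $u_j\in B_j$ and $|B_j|\le k$.

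The vertices and edges of $G_1,\dots,G_\ell$ are *vortex vertices* and *vortex edges* (or *vortex arcs*). Deleting edges preserves this structure.

The first lemma concerns undirected graphs.

**Lemma 5.** In a $k$-nearly embedded graph, let $Q,Q'$ be disjoint connected subgraphs without vortex vertices. Let $X_1,\dots,X_m$ be disjoint connected vertex sets avoiding $Q\cup Q'$. Suppose each $X_i$ contains a vortex vertex, a neighbour of $Q$, and a neighbour of $Q'$. Then $m=O(k^3)$.

*Proof.* For each $i$, take a path $P_i$ that starts in $Q$, continues inside $X_i$, and ends at its first vortex vertex. It lies in $G_0$. Some $m'\ge m/k$ of these paths end in the same vortex, say $G_1$, and we keep only those. We may assume $m'\ge2$.

Join their ends by spokes to a new vertex $c$ at the centre of $D_1$. Let $\Theta$ consist of a spanning tree of $Q$, the $m'$ paths, and the spokes. It has $m'-2$ more edges than vertices, so by Euler's formula it has at least $m'-k$ faces. These need not be discs.

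The spokes divide $D_1$ into $m'$ sectors. Since $\Theta-c$ is a tree, every facial walk visits $c$, so every face contains a sector. Hence at most $2k$ sectors share their face with another sector. Call a sector *bad* if

- it shares its face with another sector, or
- its face contains $Q'$ or another disc $D_i$, or
- it contains the part of the boundary of $D_1$ between $u_L$ and $u_1$.

The subgraph $Q'$ and the other discs are connected and avoid $\Theta$, so each lies in one face. Thus at most $3k+1$ sectors are bad. The face of any other sector is bounded by its two spokes, the two corresponding paths, and part of $Q$.

Consider $r$ consecutive sectors that are not bad. Renumber so that they are delimited by $P_0,\dots,P_r$. Let $P_0$ and $P_r$ end at $u_a$ and $u_b$, where $a<b$.

Let $\Omega$ be the union of the $r$ faces and of $P_1,\dots,P_{r-1}$ with their spokes, with $Q$ and $c$ removed. This set is open. Its boundary lies in $Q\cup P_0\cup P_r$ and the two outer spokes. It avoids $Q'$ and the other discs, and it contains $u_j$ exactly when $a<j<b$. Put
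$$Z=V(Q\cup P_0\cup P_r)\cup B_a\cup B_b .$$
Let $Y$ be the set of vertices outside $Z$ that are drawn in $\Omega$ or lie in some $B_j$ with $a<j<b$.

A vertex of $Y\cap V(G_1)$ occurs only in bags $B_j$ with $a<j<b$. Consequently, every vertex of $Y\cap V(G_0)$ is drawn in $\Omega$. No vertex of $Y$ belongs to another vortex. It follows that all neighbours of $Y$ lie in $Y\cup Z$. Also, $Q'$ avoids $Y\cup Z$.

For $0<i<r$, the connected set $X_i$ meets $Y\cup Z$ and contains a neighbour of $Q'$. It therefore meets $Z$, and it can do so only in $B_a\cup B_b$. Hence $r-1\le2k$, and so $m'\le(3k+1)(2k+2)$. ∎

Next we divide a network into regions bounded by few directed paths.

**Lemma 6.** The arcs of a $k$-nearly embedded acyclic network $H$ with $q$ terminals can be partitioned into $O(q+k)$ *regions*. Each region $A$ has $O(k)$ pairwise vertex-disjoint paths of $H$, its *borders*, such that:

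1. At most four borders have more than one vertex, and these contain no vortex vertex.
2. If a vertex is incident with $A$, and is a terminal or is incident with an arc outside $A$, then it lies on a border.

*Proof.* Assume that $H$ has an arc, and discard isolated vertices outside the vortices. In each disc add a centre $c$, spokes $cu_j$, and rim edges $u_ju_{j+1}$, with indices taken cyclically. Add further edges outside the discs, allowing loops and parallel edges, to extend $G_0$ and these wheels to a connected graph $\Gamma$ whose faces are discs with at most three sides.

A face *holds* the vertices of $H$ on its boundary. The $j$th triangle $cu_ju_{j+1}$ of a wheel also holds the vertices of $B_j$. Assign each arc of $H$ to a face that holds both of its ends.

Define a rooted spanning forest $\Phi$ of $\Gamma$. The roots are the centres and the terminals outside the vortices. The parent edge of each $u_j$ is its spoke. For every remaining vertex, choose an entering arc of $H$ as its parent edge. Such an arc exists and lies in $G_0$. Since $H$ is acyclic, $\Phi$ is a forest. It has at most $q+k$ roots.

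Let $\Delta$ be the dual of $\Gamma$ with the duals of the edges of $\Phi$ removed. It is connected, because a forest does not separate the surface. Its maximum degree is at most three. By Euler's formula, a spanning tree $\Delta_0$ omits at most $q+2k$ edges of $\Delta$.

Mark the ends of the omitted edges and, for each terminal, one face holding it. Extend the marked set to its closure in $\Delta_0$. Partition the faces into classes: each marked face is a class, and so is each component of $\Delta_0$ minus the marked faces. There are $O(q+k)$ classes. The arcs assigned to a class form a region.

For a marked face, take the at most $k+3$ vertices it holds as single-vertex borders.

For any other class $C$, let $\partial C$ be the set of edges of $\Gamma$ that have a face of $C$ on exactly one side. At most two of these edges lie outside $\Phi$. Consider the at most four paths in $\Phi$ from their ends to the roots. All degrees in $\partial C$ are even, so every edge of $\partial C\cap\Phi$ lies on a cycle of $\partial C$. The subtree below such an edge must therefore contain an end of an edge of $\partial C\setminus\Phi$. Thus the root paths contain all vertices and all spokes of $\partial C$.

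Each root path contains at most one spoke, and its non-vortex vertices of $H$ form a directed path. The union of these directed paths can be partitioned into at most four vertex-disjoint paths, which we take as borders. For each spoke $cu_j$ on a root path, also take the vertices of $B_j$ as single-vertex borders. Condition 1 holds.

Let $v$ be as in condition 2. It is held by a face in $C$ and by a face outside $C$, since every terminal is held by a marked face. The faces holding $v$ form at most two groups: the faces around $v$, and an interval of triangles in one wheel. If both groups occur, then $v=u_j$ for some $j$, and they share the $j$th triangle. So one of the groups has faces both inside and outside $C$.

If it is the first group, $v$ is a vertex of $\partial C$. If it is the second, then $v\in B_{j-1}\cap B_j$ for some spoke $cu_j\in\partial C$. In both cases $v$ lies on a border. ∎

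**Proposition 7.** A $k$-nearly embedded acyclic network with $q$ terminals has genus $O(k^6(q+k))$.

*Proof.* Call a thread *dirty* if it contains a vortex arc. Deleting the arcs and internal vertices of the dirty threads leaves a graph of genus at most $k$. Restoring one thread raises the genus by at most two. It therefore suffices to show that each region $A$ of Lemma 6 contains the first arc of only $O(k^6)$ dirty threads.

Let $U$ be the set of vertices on the borders of $A$. By condition 2, a vertex outside $U$ that is incident with $A$ is a non-terminal, and all its arcs lie in $A$.

*Step 1: covering the region by links.* A *link* is a path with arcs in $A$ whose ends lie on different borders and whose internal vertices avoid $U$.

Fix an ordered pair $Q,Q'$ of distinct borders, each ordered in its own direction. Among the pairs $(x,y)\in V(Q)\times V(Q')$ with a link from $x$ to $y$, say that $(x,y)$ *dominates* $(x',y')$ if $x'\le x$ and $y\le y'$. Give the arcs distinct powers of two as auxiliary weights. For each pair dominated by no other, choose its lightest link. (Such consistent tie-breaking is standard; see [CE].) The chosen links have three properties.

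**(L1)** *The chosen links from $Q$ to $Q'$ are pairwise vertex-disjoint.* Two undominated pairs can be written as $(x,y)$ and $(x',y')$ with $x<x'$ and $y<y'$. If their links met, there would be a link from $x'$ to $y$, and $(x',y)$ would dominate both pairs.

**(L2)** *Any two chosen links coincide between their first and last common internal vertices.* By acyclicity, they visit their common vertices in the same order. If the two subpaths differed, the heavier could be replaced by the lighter.

**(L3)** *Every arc $e\in A$ that is not on a border lies on a chosen link.* Take a path between two terminals for which $e$ is essential. It has a subpath through $e$ from some $x'\in U$ to some $y'\in U$, with no internal vertex in $U$ and all arcs in $A$. If $x'$ and $y'$ were on the same border, then $x'$ would precede $y'$ there, by acyclicity, and the border would bypass $e$. So the subpath is a link.

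Take an undominated pair $(x,y)$ dominating $(x',y')$. We can go from $x'$ to $x$ along a border, then along the chosen link to $y$, and then along a border to $y'$. This route must use $e$, so the chosen link contains $e$.

*Step 2: ordinary threads.* Consider the dirty threads whose first arc is in $A$. Only $O(k)$ of them have an end of a border as an internal vertex. Call the others *ordinary*.

A border containing an arc or an internal vertex of an ordinary thread would contain the whole thread. This is impossible, because borders have no vortex arcs. Hence the internal vertices of an ordinary thread avoid $U$. By (L3) its first arc lies on a chosen link, and that link contains the whole thread.

*Step 3: few links come near a vortex.* Call a chosen link from $Q$ to $Q'$ *near* if at least one of the following holds:

- (i) $Q$ or $Q'$ is a single vertex;
- (ii) one of its internal vertices is a vortex vertex;
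- (iii) one of its internal vertices is the last vertex of an ordinary thread.

Every chosen link containing an ordinary thread satisfies (i) or (ii). We show that the number $\nu$ of near links is $O(k^3)$.

By (L1), only $O(k^2)$ chosen links satisfy (i). Fix one of the at most twelve remaining ordered pairs $Q,Q'$. Neither border contains a vortex vertex. Lemma 5, applied to the interiors of the links, shows that $O(k^3)$ of the chosen links from $Q$ to $Q'$ satisfy (ii).

Now let $P$ be a chosen link from $Q$ to $Q'$ that satisfies (iii) but not (ii). Choose an ordinary thread $\theta_P$ ending at an internal vertex $z$ of $P$. Since $z$ is not a vortex vertex, the head of a vortex arc of $\theta_P$ is an internal vertex of $\theta_P$. Let $X_P$ be the union of the interiors of $P$ and $\theta_P$. This set is connected, avoids $U$, and contains a vortex vertex.

The sets $X_P$ are pairwise disjoint. Indeed, the links are disjoint by (L1), so the threads $\theta_P$ are distinct. Moreover, a link meeting the interior of $\theta_P$ would contain $\theta_P$ and so satisfy (ii). Lemma 5 again gives the bound $O(k^3)$.

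*Step 4: counting.* An ordinary thread is determined by a near link $P$ containing it, together with its last vertex $z$. Suppose $z$ is not the last vertex of $P$. Then $z\notin U$, so $z$ is a non-terminal junction and is incident with an arc not on $P$.

By (L3), this arc lies on a chosen link $P'$, which is near by (iii). By (L2), $z$ is the first or the last common internal vertex of $P$ and $P'$. Hence there are at most $\nu(2\nu+1)=O(k^6)$ ordinary threads. ∎

## 5. Excluded minors: proof of Theorem 1(b)

In a tree decomposition, the *adhesion set* of a tree edge is the intersection of the bags at its ends. The *torso* of a node is the graph induced by its bag, with each incident adhesion set made into a clique. We use the structure theorem of Robertson and Seymour [RS], with the polynomial bounds of Gorsky, Seweryn and Wiederrecht [GSW].

> There is $k=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition with adhesion sets of size at most $k$, in which each torso becomes $k$-nearly embedded after deleting at most $k$ *apex* vertices.

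**One torso.** Let $G'$ be an acyclic orientation of a spanning subgraph of such a torso, with terminal set $T'$. For each apex and each terminal, take a path between them if there is one. By acyclicity, only one direction is possible. These at most $k|T'|$ paths serve all terminal pairs that are connected through an apex.

For the other pairs, delete the apices, pass to a network, and apply Proposition 7 and Theorem 1(a). This gives
$$\pi(G',T')=O\big(k^6(|T'|+k)\big).\tag{2}$$

**The whole graph.** Take such a decomposition of $G$. Assign each terminal to a node whose bag contains it, and let $M$ be the closure of the set of these nodes. Then $|M|\le2q$. The smallest subtree containing $M$ consists of $|M|-1$ paths, each with its ends, and no other nodes, in $M$.

Cut the first and last edge of each of these paths. The decomposition tree falls into $O(q)$ pieces of two kinds:

- pieces with exactly one node $x\in M$, where all incident cut edges are incident with $x$;
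- pieces with no node of $M$ and exactly two incident cut edges.

For a piece $K$, let $T_K$ consist of the terminals assigned to its nodes and the adhesion sets of its incident cut edges. Put $T^*=\bigcup_KT_K$. Then $T\subseteq T^*$ and $\sum_K|T_K|=O(kq)$.

A vertex that occurs both in a bag of $K$ and in a bag outside $K$ belongs to $T_K$. Hence a path between two vertices of $T^*$ with no internal vertex in $T^*$ stays within the bags of one piece $K$, and both its ends lie in $T_K$. Every path between terminals is a concatenation of such paths. Therefore
$$\pi(G,T)\le\sum_K\pi(G,T_K).$$

For a piece of the second kind, $\pi(G,T_K)\le|T_K|^2\le4k^2$.

For a piece of the first kind, $T_K$ lies in the bag of $x$. Define an acyclic digraph $G_x$ on this bag: it has the arc $uv$ when $u$ and $v$ are adjacent in the torso and $u$ reaches $v$ in $G$. On any path of $G$, successive vertices from the bag are adjacent in the torso. So $G_x$ and $G$ have the same reachability on the bag.

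Replacing each arc of $G_x$ by a path of $G$ turns paths into paths, because $G$ is acyclic. Hence $\pi(G,T_K)\le\pi(G_x,T_K)$. Applying (2) and summing gives $\pi(G,T)=O(k^7q)$. ∎

## 6. Treewidth, algorithms and small minors

We use three published results.

- **[FM]** If a DSN instance has an optimum solution of treewidth at most $w$, then an optimum can be computed in time $2^{O(qw\log w)}n^{O(w)}$.
- **[CFHM, Lemma 2.1]** If a digraph $C$ is arc-minimal subject to strongly connecting $b$ given vertices, then deleting some set of at most $9b$ vertices leaves treewidth at most two.
- **[DH]** A $K_h$-minor-free graph of treewidth $w$ has a square grid minor of side $\Omega_h(w)$.

**Lemma 8.** Let $D$ be an acyclic minimal solution with $q$ terminals, whose demands have a vertex cover $X$ of size at most $\tau$. If $p$ paths cover the arcs of $D$, then $D$ has at most $6(\tau p+q)$ threads.

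*Proof.* Call a thread *critical* if its first vertex has out-degree at least two and its last vertex has in-degree at least two. All arcs of a critical thread $\theta$ are essential for a common demand $(s,t)$.

Suppose $s\in X$. Let $v$ be the last vertex of $\theta$. Take an arc $uv$ not on $\theta$, and a covering path $P$ through it. Then $s$ does not reach $u$, since otherwise the last arc of $\theta$ could be bypassed. So $v$ is the first vertex of $P$ reachable from $s$. Moreover, every $s$–$v$ path ends with $\theta$. Thus $(s,P)$ determines $\theta$. The case $t\in X$ is symmetric, so there are at most $2\tau p$ critical threads.

Every undirected cycle of $D$ contains a nontrivial directed path from a vertex of out-degree at least two to a vertex of in-degree at least two. The internal vertices of a shortest such path have in- and out-degree one. Hence this path is a critical thread or passes through a terminal of degree two. So deleting at most $2\tau p+q$ arcs destroys all undirected cycles.

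If there are $e$ threads and $j$ junctions, it follows that $e\le j+2\tau p+q$. Counting degrees gives $2e\ge3(j-q)$. Together these yield $e\le6(\tau p+q)$. ∎

**Proof of Theorem 2.** Let $H$ be a minimal solution, without isolated non-terminals. Contract its strong components to obtain an acyclic minor $D$. The terminals and demands of $D$ are the images of those of $H$. A path in $D-e$ lifts to a walk in $H-e$, so $D$ is again a minimal solution. Let $p$ be the least number of paths covering its arcs. Theorem 1 bounds $p$.

The *ports* of a strong component $C$ are its terminals and its vertices incident with arcs to or from other components. Their number $b_C$ is at most $q+2p$. A path between terminals that meets $C$ does so in a subpath between two ports. Hence $C$ is arc-minimal subject to strongly connecting its ports. By [CFHM] there is a set $W_C$ with $|W_C|\le9b_C$ and $\operatorname{tw}(C-W_C)\le2$.

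(a) Order the strong components topologically as $C_1,C_2,\dots$. Let $X_i$ consist of the ends of all arcs from $C_a$ to $C_b$ with $a\le i\le b$ and $a<b$. Each covering path has at most two such arcs, so $|X_i|\le4p$. For $v\in C_j$, the indices $i$ with $v\in X_i$, if there are any, form an interval containing $j$.

Arrange the sets $X_i$ in a path. To each $X_i$ attach an optimal tree decomposition of $C_i$, with $X_i$ added to every bag. The result is a tree decomposition of $H$, so
$$\operatorname{tw}(H)\le4p+9(q+2p)+2=O(p+q).\tag{3}$$
By Theorem 1(a), this is $O(q+g)$.

(b) Here $p=O_h(q)$, so $D$ has $O_h(\tau q)$ threads by Lemma 8. A strong component that is not a junction of $D$ has no terminal, one entering arc and one leaving arc. By minimality it consists of one path, and so it is a single vertex.

Let $W$ contain $W_C$ and the ports of $C$, for every junction $C$ of $D$. Each non-terminal port of such a $C$ is incident with the first or last arc of a thread. Hence $|W|=O_h(\tau q)$. Also $\operatorname{tw}(H-W)\le2$.

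An $r\times r$ grid minor contains $\lfloor r/3\rfloor^2$ disjoint $3\times3$ grid minors. Each has treewidth three, so each must meet $W$. Thus $r=O_h(\sqrt{\tau q})$, and [DH] gives the treewidth bound.

Optimum solutions are minimal, so both running times follow from [FM]. ∎

The algorithms need neither an embedding nor a decomposition. It suffices that one optimum solution has genus at most $g$, or excludes $K_h$.

**Proof of Theorem 3.** Let $H$ be a minimal solution for the set of all reachable terminal pairs, and define $D$ and $p$ as above. Contract each strong component that has no terminal. Partition every other strong component into connected sets containing one terminal each, and contract these sets. Finally, contract each thread of $D$ to one arc.

These operations preserve reachability on $T$. By Lemma 8 with $\tau=q$, the result has $O(qp+q^2)$ vertices and arcs. Now apply Theorem 1. ∎

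## 7. Lower bounds

The next reduction combines the grid gadgets of [CFHM] with the idea in [EKPS] of naming a demand by a pair of labels.

**Lemma 9.** Consider a binary constraint satisfaction problem with $m$ variables and domain $\{1,\dots,d\}$, whose constraint graph $F$ is simple, bipartite and of maximum degree at most three. It reduces in polynomial time to DSN on an acyclic digraph with $O(md^2)$ vertices, genus $O(m)$ and $O(\sqrt m)$ terminals. For $d=1$, this digraph is a minimal solution of treewidth at least $(\operatorname{tw}(F)-1)/2$.

*Proof.* Assume $F$ has no isolated vertices, and properly colour its edges with $1,2,3$.

*Construction.* For each edge $uv$, take a $d\times d$ grid directed towards increasing coordinates. Row $i$ represents the value $i$ of $u$, and column $j$ represents the value $j$ of $v$.

Split each grid vertex $(i,j)$ into a *cell arc*, whose tail receives the entering arcs and whose head emits the leaving arcs. The gadget remains planar. Give the cell arc weight $w=2$ if $(i,j)$ satisfies the constraint, and $w=1$ otherwise.

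For each variable $v$ and value $i$, join the rows or columns representing this value by new arcs, in increasing order of colour, and append an arc to a new final vertex. Call the resulting path *track $i$ of $v$*. Every arc leaving the head of a cell arc of weight $w$ gets weight $3-w$. Then all tracks of $v$ have the same weight.

Let $\Lambda$ be an integer exceeding the total weight so far. Add vertices $s_v,t_v$ and the demand $(s_v,t_v)$. Join $s_v$ to the start of track $i$ with weight $\Lambda(d+1-i)$, and join the end of track $i$ to $t_v$ with weight $\Lambda i$.

This acyclic digraph can be drawn on $O(m)$ discs joined by $O(m)$ bands, each band carrying $d$ arcs side by side. So its genus is $O(m)$.

*Correctness.* Colours increase along every path, so a path visits at most three gadgets. On a path from $s_u$ to $t_v$, the gadgets in which the path changes variable form a $u$–$v$ trail of length at most three in $F$. If $u=v$, this trail is empty, since $F$ is simple and bipartite.

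Thus the track index never decreases along an $s_v$–$t_v$ path. Its first and last arcs therefore cost at least $\Lambda(d+1)$ together. Equality holds exactly when the path follows one track, and any excess is at least $\Lambda$.

So an optimum solution consists of one track per variable, with its two end arcs. The tracks of adjacent variables share exactly one cell arc. Hence the cost is a known constant minus the number of satisfied constraints.

*Reducing the number of terminals.* Colour the variables with $O(1)$ colours so that distinct variables at distance at most three get different colours. Split the colour classes into $O(\sqrt m)$ groups of size at most $\lceil\sqrt m\rceil$, and let $\alpha(v)$ be the group of $v$.

Next choose labels $\beta(v)$ that are distinct on the ball of radius three around each group. Every variable lies in $O(1)$ such balls, each of size $O(\sqrt m)$. So $O(\sqrt m)$ labels suffice, by greedy colouring.

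Identify the sources $s_v$ with equal $\alpha(v)$, and the sinks $t_v$ with equal $\beta(v)$. The genus remains $O(m)$. A path serving the demand of $v$ now comes from an $s_u$–$t_{u'}$ path with $\alpha(u)=\alpha(v)$ and $\beta(u')=\beta(v)$. Since $u'$ is within distance three of $u$, the choice of $\beta$ gives $u'=v$. The choice of $\alpha$ then gives $u=v$. So the solutions are unchanged.

*The case $d=1$.* Now every arc is needed. Each non-terminal lies on at most two tracks, and the tracks of adjacent variables meet. In a tree decomposition, drop the terminals and replace every other vertex by the variables whose tracks contain it. This gives a tree decomposition of $F$ with bags at most twice as large. ∎

**Proof of Theorem 4.** (a) The upper bound follows from (3), since $p\le\min\{5q+4g,\,q^2\}$.

For the lower bound, direct an $r\times r$ grid rightwards and downwards, and demand a path between the ends of each row and each column. This is a planar minimal solution with at most $4r$ terminals, which gives $\Omega(q)$.

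There are bipartite graphs of maximum degree three with $m$ vertices and treewidth $\Omega(m)$, for example cubic expanders with each edge subdivided once. Apply Lemma 9 with $d=1$ and with $m$ a small constant multiple of $\min\{g,q^2\}$. This gives $\Omega(\min\{g,q^2\})$.

(b) We use the routing method of Marx [Ma], with butterfly networks as in [CDNW]. Suppose DSN is solvable in time $2^{O((q+g)^c)}n^{O(q^{2-\varepsilon}+g^{1-\varepsilon})}$, where $c\ge1$ and $0<\varepsilon<1$. Take a 3-SAT instance of size $s$. At a linear cost in size, we may assume that each variable occurs $O(1)$ times. Let $b=\Theta(s^{1/(3c)})$ be a power of two.

Concatenate two butterfly networks of width $b$. Distribute the variables evenly over the $b$ inputs and the clauses evenly over the $b$ outputs. Each occurrence of a variable in a clause is a wire from an input to an output. Spread the wires of each input–output pair evenly over the $b$ middle nodes. Each input–middle or middle–output route then carries $O(s/b^2+b)$ wires. Every node lies on $O(b)$ routes, so it carries $O(s/b+b^2)=O(s/b)$ wires.

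Create one constraint variable per node, ranging over truth assignments to its wires. Require adjacent nodes to agree on common wires, inputs to be consistent, and outputs to satisfy their clauses. The unary conditions can be absorbed into binary ones. Splitting nodes and subdividing edges, using equality constraints, makes the constraint graph bipartite with maximum degree three.

This gives $m=O(b\log b)$ and $d=2^{O(s/b)}$. By Lemma 9, the formula can be decided in time
$$2^{O\left(m^c+(s/b)\,m^{1-\varepsilon/2}\right)}=2^{O(s^{1-\varepsilon'})}$$
for some $\varepsilon'>0$. This contradicts SH. ∎
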